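# Light-quark induced Higgs amplitudes with virtual photons: factorization and resummation at next-to-leading power

Claude

*Autonomous unpublished manuscript*

## Abstract

The light-quark contribution to $h\to\gamma\gamma$ factorizes in next-to-leading power (NLP) SCET. We extend this factorization to virtual vector bosons and show that the dependence on their virtualities needs no endpoint subtraction. The resummed amplitude is one double sum over conformal spins, whose Sudakov weight depends neither on the quark mass nor on the virtualities. If both virtualities are small compared with $M_h^2$, the formula sums the four highest towers of logarithms for any ratios of the low scales. If one is of order $M_h^2$, as in $h\to Z\gamma$, it sums the leading logarithms. We give the three-loop terms with three or more logarithms. The known three-loop result for $h\to\gamma\gamma$ and the leading two-loop logarithm of $h\to Z\gamma$ are recovered as limits.

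## 1 Introduction

The $b$-quark loop in $h\to\gamma\gamma$ produces double logarithms through soft-quark exchange [1]. Liu and Neubert factorized this amplitude in soft-collinear effective theory (SCET) [2]. With Mecaj and Wang, they renormalized it using plus-type endpoint subtractions, summed two towers of logarithms and predicted the three-loop amplitude down to $L^3$ [3,4]. This work is reviewed in [5]. A third tower was obtained in the analysis of $gg\to h$ [6]. The jet and soft evolution kernels have been studied at two loops [7,8] and, recently, at three loops [9].

These resummations assume on-shell massless bosons. The amplitude for $h\to Z\gamma$ is known at two loops and has only single mass logarithms [10]. A related amplitude with a hard off-shell gluon was factorized at lowest order in [11]. We know of no complete leading-logarithmic result for $h\to Z\gamma$, and of no resummation for the Dalitz decay $h\to\gamma^*\gamma$ or for $h\to\gamma^*\gamma^*$. Here we derive one formula, Eq. (14), for all these amplitudes. Real photons are a special case, in which it also contains four towers.

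Several tools are borrowed. Gegenbauer evolution and the inhomogeneous evolution of photon matrix elements are classic [12]. The dual space was introduced in [13] and applied to the soft-quark function in [8]. Endpoint rearrangements with a free cutoff appear in [14]. Sudakov factors have been written as large-spin sums in conformal field theory and for energy correlators [15]. We take the operator analysis of [2,3] as input and work, as those papers do, order by order in perturbation theory.

Sec. 2 gives the factorization formula, and Sec. 3 removes its cutoffs. The resummation is derived in Sec. 4 and expanded in Sec. 5. Sec. 6 concludes.

## 2 Factorization

Let $m$ be the pole mass and $\bar m(\mu)$ the running mass. For boson momenta $k_i$, define
$$Q^2=-M_h^2,\quad Q_i^2=-k_i^2,\quad r_i=Q_i^2/Q^2,\quad L=\ln(Q^2/m^2),\quad L_i=-\ln r_i .$$
We work with $Q^2>0$ and $Q_i^2\ge0$, and continue the leading-power result with the usual $-i0$. For transverse polarizations,
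$$\mathcal M=\frac{N_c\alpha_b}{\pi}\,\frac{y_b(Q)\,\bar m(Q)}{\sqrt2}\;\varepsilon_\perp^*(k_1)\cdot\varepsilon_\perp^*(k_2)\;F ,\tag{1}$$
where $\alpha_b=e_b^2\alpha$. For $Z\gamma$, one charge is replaced by the vector coupling of the $Z$. We write $A=\alpha_s/4\pi$ and $a=C_FA$, with $n_f=5$ and $\mu=Q$ unless another scale is indicated. There are two regimes:

- **Regime I:** $m^2,Q_1^2,Q_2^2\ll Q^2$, with arbitrary ratios among the three small scales.
- **Regime II:** $m^2,Q_1^2\ll Q_2^2\sim Q^2$.

The basis of [2] contains a local operator $O_1$, a collinear quark-pair operator $O_2$ for each direction, and the soft-quark term $O_3$. We divide out the prefactor in (1) and normalize $H_3$ and $H(z)\propto z\bar zH_2(z)$ to one at tree level, with $\bar z=1-z$. Then $H_3(Q)=1+a(\zeta_2-2)$. For virtuality $P$, the one-loop bubble gives the matrix element of $O_2$,
$$O(z;P)=-\frac{\bar m(\mu)}{\bar m(Q)}\ln\frac{m^2+z\bar zP}{\mu^2}+\mathcal O(\alpha_s).$$
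The jet function for a virtual photon is known from $B\to\gamma^*\ell\nu$ [16]:
$$J(\omega;P)=\frac{\omega}{\omega+P}\Big\{1+a(\mu)\Big[\ln^2\frac{\omega+P}{\mu^2}-1-\zeta_2+\frac P\omega\ln\frac{\omega+P}{P}\Big(3-\ln\frac{P(\omega+P)}{\mu^4}\Big)\Big]\Big\}.\tag{2}$$
With $L_w=\ln(w/\mu^2)$, the soft function is [8]
$$S(w)=\frac{\bar m(\mu)}{\bar m(Q)}\Big\{\theta(w-m^2)\big[1+a(\mu)(12-3\zeta_2-6L_w-L_w^2)\big]+a(\mu)\,g(w/m^2)\Big\}.\tag{3}$$
At $\mu=m$ one has $g(x)=4\ln^2(1-x)$ for $x<1$, and
$$g(x)=2\,\mathrm{Li}_2(1/x)-4\ln(1-1/x)\big[1+\ln(1-1/x)+\tfrac32\ln x\big]\quad\text{for }x>1 .$$

Three observations extend the on-shell factorization to regime I.

First, the hard matching is an expansion in $Q_i^2/Q^2$. The operators and their coefficients are therefore unchanged.

Second, let $x,y\ll1$ be the light-cone fractions of the soft momentum in $O_3$. Neither soft decoupling nor the multipole expansion uses $k_i^2=0$, so $S$ is unchanged. The hard-collinear subgraph attached to boson 1 depends on $Q_1^2$ and $Q_1^2+xQ^2$. The mass can be dropped there, because $xQ^2\gg xyQ^2\gtrsim m^2$. This subgraph is $J(xQ^2;Q_1^2)$.

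Third, the re-factorization of $O_2$ is proved in [3] by replacing the slow collinear quark by a soft field in the operator. This step does not depend on the external state. Hence, for bare functions,
$$[\![H(z)]\!]=H_3\,J(zQ^2;0),\qquad [\![O(z;P)]\!]=\int_0^\infty\frac{d\omega}{\omega}J(\omega;P)\,S(z\omega),\tag{4}$$
where the brackets denote $z\to0$ at fixed $zP/m^2$.

Collinear sector 1 overlaps with the soft-quark term for $r_2\ll z\ll1$, where (4) shows that their integrands agree. Subtracting this overlap and its mirror image gives
$$\begin{aligned}F={}&H_1\langle O_1\rangle+\sum_{i=1,2}\int_0^1\frac{dz}{z}\Big[H(z)O(z;Q_i^2)-[\![H(z)]\!][\![O(z;Q_i^2)]\!]\Big]\\&+H_3\int_0^1\frac{dx}{x}\int_0^1\frac{dy}{y}\,J(xQ^2;Q_1^2)\,J(yQ^2;Q_2^2)\,S(xyQ^2).\end{aligned}\tag{5}$$
Here $H_1$ includes the infinity bin of [2], which is hard and independent of $Q_i$.

In regime II the propagator between the Higgs vertex and boson 2 is hard for every $z$. The ordinary light-cone expansion therefore applies. For functions symmetric under $z\leftrightarrow\bar z$, define $(f,g)=\int_0^1dz\,f(z)g(z)/z$. Then
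$$F=H_1(r_2)\langle O_1\rangle+\big(H_{r_2},O(Q_1^2)\big),\qquad H_r^{(0)}(z)=(1-r)z\bar z\Big[\frac1{z+r\bar z}+\frac1{\bar z+rz}\Big].\tag{6}$$

## 3 Subtraction and conformal spin

### 3.1 Removing the cutoffs

Put $\delta J=J(\omega;P)-J(\omega;0)$, and define $\delta O$ likewise. Up to logarithms, $\delta J\sim P/\omega$ at large $\omega$ and $\delta O\sim z$ at small $z$. Every integral over $\delta J$ in (5) can thus be extended to infinity. By (4), the terms with exactly one $\delta J$ then cancel the subtractions containing $[\![\delta O]\!]$. With $F_0$ the on-shell amplitude, we obtain to all orders
$$F=F_0+\Delta(Q_1^2)+\Delta(Q_2^2)+\Omega,\tag{7}$$
$$\Delta(P)=\big(H,\delta O(P)\big),\qquad \Omega=H_3\int_0^\infty\frac{dx}{x}\frac{dy}{y}\,\delta J(xQ^2;Q_1^2)\,\delta J(yQ^2;Q_2^2)\,S(xyQ^2).\tag{8}$$
These integrals converge without cutoffs, and the mixing into $O_1$ cancels in $\delta O$. The remaining renormalization factors cancel inside each convolution. So $\Delta$ and $\Omega$ are separately scale invariant, and (8) holds for renormalized functions.

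For $F_0$ we differentiate with respect to $L$ at fixed $Q$ and $\alpha_s(Q)$, and denote this by a dot. The derivative removes $H_1\langle O_1\rangle$ and the mixing term. Moreover, $\dot S(w)$ is concentrated at $w\sim m^2$, so the two upper limits in (5) never act together.

Let $\chi(z)$ equal 1 for $z\gg\epsilon$ and 0 for $z\ll\epsilon$, where $m/Q\ll\epsilon\ll1$. In the collinear term it acts at both endpoints. Using (4),
$$\dot F_0=2\,(H,\chi\dot O)+H_3\int_0^\infty\frac{dx}{x}\frac{dy}{y}\,\big[1-\chi(x)-\chi(y)\big]J(xQ^2;0)J(yQ^2;0)\,\dot S(xyQ^2).\tag{9}$$
A change of $\chi$ near $z\sim\epsilon$ cancels between the two terms, again by (4). This remains true if $\chi$ is an integral operator. Renormalization replaces $\chi$ by $Z\chi Z^{-1}$, which is a change of this kind. Hence (9) holds for renormalized functions, and we may choose $\chi$ to be a smooth cutoff on the conformal spin introduced next.

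### 3.2 Gegenbauer moments

For even $n$, let $\langle f\rangle_n=\int_0^1dz\,C_n^{3/2}(2z-1)f(z)$, so that $\langle1\rangle_n=1$. Orthogonality gives
$$(f,g)=\sum_{n\text{ even}}w_n\langle f\rangle_n\langle g\rangle_n,\qquad w_n=\frac2{n+1}+\frac2{n+2}.\tag{10}$$
Standard integrals of $C_n^{3/2}=P'_{n+1}$ yield
$$\begin{aligned}\langle z^\eta+\bar z^\eta\rangle_n&=1+\frac{(1-\eta)_{n+1}}{(1+\eta)_{n+1}},\\ \langle(z\bar z)^\eta\rangle_{2k}&=\frac{\Gamma(1+\eta)\,\Gamma(k+\frac32)\,\Gamma(k+1-\eta)}{4^\eta\,\Gamma(1-\eta)\,\Gamma(k+1)\,\Gamma(k+\frac32+\eta)},\\ q_n(r)\equiv w_n\langle H_r^{(0)}\rangle_n&=2\big[\mathsf Q_n(\xi)-\mathsf Q_{n+2}(\xi)\big],\qquad \xi=\frac{1+r}{1-r}.\end{aligned}\tag{11}$$
The $\mathsf Q_n$ are Legendre functions of the second kind, and $q_n(0)=w_n$. Define
$$u_n=2\sum_{k=1}^{n+1}\frac1k .$$
The first line of (11) gives $\langle\ln z\bar z\rangle_n=-u_n$ and $\langle\ln^2z+\ln^2\bar z\rangle_n=u_n^2$.

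At large spin, $\sum w_n\to\int du$ and
$$\langle(z\bar z)^\eta\rangle_n=G(\eta)\,e^{-\eta u_n}\big[1+\mathcal O(n^{-2})\big],\qquad G(\eta)=e^{2\gamma_E\eta}\frac{\Gamma(1+\eta)}{\Gamma(1-\eta)}=1-\tfrac23\zeta_3\eta^3+\dots\tag{12}$$
A large moment is therefore the dual transform [13] of the endpoint function, evaluated at $z=e^{-u_n}$.

Accordingly we set $\tilde J=G(\partial_{\ln\omega})J$ and $\tilde S=G(\partial_{\ln w})^2S$. Since $G(\eta)G(-\eta)=1$, convolutions over $(0,\infty)$ keep their form. The Lange–Neubert kernel has eigenvalue $-G'/G$ on $\omega^\eta$, so the transformation removes it. The equations of [7,8] become
$$\frac{d\tilde J}{d\ln\mu}=-\Big[\Gamma_{\rm cusp}\ln\frac\omega{\mu^2}-\gamma'+\hat h\Big]\tilde J,\qquad \frac{d\tilde S}{d\ln\mu}=\Big[\Gamma_{\rm cusp}\ln\frac w{\mu^2}-2\gamma_q-2\gamma'+2\hat h^T\Big]\tilde S.\tag{13}$$
The residual kernel $\hat h$ starts at two loops. On constants it equals $4aA\,h_0$, with $h_0=(3\zeta_2-2\zeta_3)C_F-\zeta_2\beta_0$.

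We expand anomalous dimensions as $\gamma=\gamma_0A+\gamma_1A^2+\dots$, with $\gamma_m=d\ln\bar m/d\ln\mu$. The one-loop coefficients are $\Gamma_0=4C_F$, $\gamma_{q,0}=-3C_F$, $\gamma_{m,0}=-6C_F$ and $\gamma'_0=0$. At two loops [3,7],
$$\begin{aligned}\Gamma_1/\Gamma_0&=(\tfrac43-2\zeta_2)C_A+\tfrac53\beta_0,\\ \gamma_{q,1}/C_F&=(-\tfrac32+12\zeta_2-24\zeta_3)C_F+(-\tfrac{961}{54}-11\zeta_2+26\zeta_3)C_A+(\tfrac{130}{27}+4\zeta_2)T_Fn_f,\\ \gamma_{m,1}/C_F&=-3C_F-\tfrac{97}3C_A+\tfrac{20}3T_Fn_f,\\ \gamma'_1/C_F&=(\tfrac{808}{27}-28\zeta_3)C_A-\tfrac{224}{27}T_Fn_f-2\zeta_2\beta_0 .\end{aligned}$$

## 4 Resummation

### 4.1 The resummed amplitude

Our main result is
$$\boxed{F=c(r_2)+\sum_{n,l\text{ even}}\hat q_n(r_1)\,\hat q_l(r_2)\;\sigma_{nl}(L+a\delta_S)\;W(u_n,u_l)}\tag{14}$$
with
$$\begin{aligned}\sigma_{nl}(L)&=\int_0^1dz\,dz'\,C_n^{3/2}(2z-1)\,C_l^{3/2}(2z'-1)\,\theta(z\bar zz'\bar z'-e^{-L}),\\ \hat q_n(r)&=q_n(re^{-a\delta_J})+a\delta_C\,\delta_{n0},\qquad c(r)=2\,\mathrm{Li}_2(1-r)-2-\frac{2r\ln r}{1-r},\\ \delta_S&=4\zeta_2+8\zeta_3,\qquad\delta_J=3\zeta_2-2\zeta_3,\qquad\delta_C=-4\zeta_3 .\end{aligned}\tag{15}$$
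Let a subscript $t$ mean that the coupling is evaluated at $\mu^2=Q^2e^{-t}$, and put $s=u+v$. The weight is
$$\begin{aligned}W(u,v)={}&\big[1+(\zeta_2-2)a-(1+\zeta_2)(a_u+a_v)+(12-3\zeta_2)a_s\big]\\&\times\exp\Big[E(u)+E(v)-E(s)+\int_0^sdt\,\gamma_{W,t}\Big],\\ E(u)={}&\frac12\int_0^udt\,(u-t)\,\Gamma_{{\rm cusp},t},\\ \gamma_W={}&6a+aA\big[(3-6\zeta_2+20\zeta_3)C_F+(8-12\zeta_3)C_A+(3+2\zeta_2)\beta_0\big].\end{aligned}\tag{16}$$

Eq. (14) is understood order by order in $\alpha_s(Q)$, with power corrections dropped. Its accuracy is as follows.

- In regime I it gives every term of order $\alpha_s^N$ with at least $2N-1$ large logarithms. Equivalently, for $\alpha_sL^2\sim1$ we have $F\sim L^2$, and the error is $\mathcal O(L^{-2})$ for any ratios of the small scales.
- In regime II it gives the one-loop amplitude and all leading terms $\alpha_s^NL^{N+1}$.

To derive this, we decompose (14) in the same way as the amplitude. Writing $\hat q_n(r)=\hat q_n(0)+\delta q_n(r)$ produces four terms matching (7). In the $L$ derivative of the first, we insert $1=\chi_n+\chi_l+(1-\chi_n-\chi_l)$ to match (9).

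Now $\delta q_n(r)$ is power suppressed unless $n\gtrsim r^{-1/2}$, and $\dot\sigma_{nl}$ is power suppressed unless $(n+1)(l+1)\gtrsim Q/m$. In $\Omega$ and in the last term of (9), both spins are therefore large. In the collinear terms one spin is large and the other is arbitrary.

### 4.2 Large spins

In dual space the exact soft-quark integrand can be written as
$$H_3\,\tilde J(Q^2e^{-u};0)\,\tilde J(Q^2e^{-v};0)\,\tilde S_\infty(Q^2e^{-s})\;K(L_1-u)\,K(L_2-v)\,\Sigma(L-s).\tag{17}$$
Here $S_\infty$ is the limit of $S$ for $w\gg m^2$, and
$$K=\tilde J(\omega;P)/\tilde J(\omega;0),\qquad \Sigma=\tilde S/\tilde S_\infty .$$
At lowest order these are the smoothed steps $K_0(t)=G(\partial_t)(1+e^{-t})^{-1}$ and $\Sigma_0(t)=G(\partial_t)^2\theta(t)$. By (12), they are the large-spin limits of $q_n/w_n$ and $\sigma_{nl}$.

For $\alpha_s\sim L^{-2}$, each derivative costs a factor $1/L$ after integration. It either brings down $\alpha_sL$ from an exponent or localizes the integral at a step. The kernel $\hat h$ contributes at relative order $\alpha_s^2L\sim L^{-3}$, so it can be replaced by its value on constants. Eq. (13) is then local.

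We integrate (13) from $\mu^2=\omega$ and $\mu^2=w$ up to $Q^2$, with boundary values from (2) and (3). These values are not affected by $G$, since $G-1$ starts with a third derivative. The first four factors of (17) then give (16), with
$$\gamma_W=-\gamma_q-\tfrac12(\gamma_m+\gamma')+2aA\,h_0 .$$
We have dropped two-loop constants, three-loop anomalous dimensions and running effects in the terms with $\gamma'$ and $h_0$. All are of relative order $L^{-4}$ or smaller.

The ratios $K$ and $\Sigma$ are scale invariant at this accuracy and contain no large logarithms. Their one-loop corrections are localized at the steps, so they enter at relative order $\alpha_s/L\sim L^{-3}$. Only their integrals matter, and these are equivalent to shifts of the steps.

In these integrals we may set $G=1$. Indeed, for a unit step $f(t)$,
$$\int dt\,[G,t]f=0,\qquad\int dt\,[G,t^2]f=\int dt\,(2tG'+G'')f=4\zeta_3-4\zeta_3=0,$$
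and likewise for $G^2$. Taking $\mu^2=P$ in (2) and $\mu=m$ in (3), we find
$$\begin{aligned}\delta_J&=\int_0^\infty\frac{dy}{1+y}\Big[\ln^2(1+y)-\ln^2y+\frac{\ln(1+y)}{y}\big(3-\ln(1+y)\big)\Big]=3\zeta_2-2\zeta_3,\\ \delta_S&=\int_0^\infty\frac{dx}{x}\,g(x)=4\zeta_2+8\zeta_3 .\end{aligned}\tag{18}$$
This establishes (14) where both spins are large.

### 4.3 Fixed spin

By (10), each collinear term is a sum of $w_l\langle H\rangle_l\langle X\rangle_l$, with $X=\delta O$ or $\dot O$ in regime I. In regime II, $X=O$ and $H\to H_{r_2}$. At $\mu=Q$ the hard factor has no large logarithms. The one-loop transverse Brodsky–Lepage kernel and the mixing with $O_1$ [3] give
$$\frac{d\langle O\rangle_l}{d\ln\mu}=-\frac{C_F\alpha_s}{\pi}\Big(u_l-\frac32\Big)\langle O\rangle_l+\frac{2\bar m(\mu)}{\bar m(Q)}.\tag{19}$$
A contribution generated at $\mu^2=Q^2e^{-u}$ carries the factor $\bar m(\mu)/\bar m(Q)$. Including this factor, it reaches the scale $Q$ with weight
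$$\Big[\frac{\alpha_s(Q)}{\alpha_s(\mu)}\Big]^{d_l},\qquad d_l=\frac{2C_F}{\beta_0}(u_l-3).\tag{20}$$
At fixed $v$ we have $E(u)-E(u+v)=-\frac v2\int_0^udt\,\Gamma_{{\rm cusp},t}+\mathcal O(\alpha_s)$. Hence (20) equals $W(u,u_l)$ up to relative $\mathcal O(\alpha_s)$, even for $\alpha_su\sim1$.

At lowest order, (10) turns the sum over the other spin into an elementary integral:
$$\sum_nq_n(r_1)\,\sigma_{nl}(L)=-\Big\langle\ln\frac{m^2+z\bar zQ_1^2}{z\bar zQ^2}\Big\rangle_l .\tag{21}$$
This has exactly the dependence of $\langle O\rangle_l$ on $m$ and $Q_1$. The sum has unit density for $0<u_n<\min(L,L_1)$, apart from edges of width $\mathcal O(1)$. The inhomogeneous term in (19) acts over the same interval with the same density. Thus (14) reproduces the leading single logarithms at every fixed $l$.

In regime II the sum over $l$ converges exponentially, so only the constant remains to be fixed. For $r_1=0$ and $r_2=r$, the one-loop amplitude is [10]
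$$F=-L\ln r-\tfrac12\ln^2r-2-\frac{2r\ln r}{1-r}.$$
By (21), the double sum equals $(H^{(0)}_r,L+\ln z\bar z)=-L\ln r-\frac12\ln^2r-2\,\mathrm{Li}_2(1-r)$. The difference is $c(r)$.

In regime I, Eqs. (4) and (12) show that the collinear summand tends to that of Sec. 4.2, with corrections falling like a power of $l$. The remaining error is therefore summable in $l$. By the fixed-spin result it is at most of order $\alpha_s^NL^N$, with $N\ge1$. Only $N=1$ lies within the four towers.

To compute that term we use the on-shell functions of [3], which at $\mu=Q$ give
$$\begin{aligned}H(z)&=1+a\,(\ln^2z+\ln^2\bar z-3),\\ \dot O(z;0)&=1+a\,\big[2L(\ln z\bar z+3)+\ln^2z+\ln^2\bar z-4\ln z\ln\bar z+11-4\zeta_2\big].\end{aligned}$$
With $\kappa=8-4\zeta_2$, their moments multiply to
$$\langle H\rangle_l\langle\dot O\rangle_l=1+a\big[-2L(u_l-3)+2u_l^2+\kappa-4\langle\ln z\ln\bar z\rangle_l\big].\tag{22}$$

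In (14), $W=1+a(-2uv+6s+\kappa)$ at this order. The distribution $w_n\dot\sigma_{nl}$ in $u_n$ has unit area and mean $L+\langle\ln z\bar z\rangle_l=L-u_l$. Since $W$ is linear in $u$, the sum over $n$ gives $W(L-u_l,u_l)$. This is (22) without its last term. Each collinear sector therefore lacks $a\delta_C$, where
$$\delta_C=-4\int_0^1\frac{dz}{z}\ln z\ln\bar z=-4\zeta_3 .\tag{23}$$

The $\mathcal O(\alpha_s)$ error in $\Delta(P)$ depends only on $P/m^2$, because its dependence on $Q$ would be a leading logarithm. It vanishes at $P=0$. For $P\gg m^2$, $\dot O(z;P)$ vanishes at fixed spin, so $\Delta$ lacks $-a\delta_C\ln(P/m^2)$ plus a bounded term. The $\delta_{n0}$ term in (15) supplies both missing pieces.

Finally, integrating $\dot F_0$ leaves an $L$-independent constant. Only its lowest order is needed, and it is $c(0)=2\zeta_2-2$. This completes the derivation of (14). The evolution equation of $H_1$ was not used.

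## 5 Logarithms through three loops

### 5.1 The decay $h\to Z\gamma$ and the Dalitz decay

Let $R=\alpha_s(Q)/\alpha_s(m)$ and $r=M_Z^2/M_h^2$. Integrating (20) over $0<u<L$ gives the leading logarithms of $h\to Z\gamma$ to all orders:
$$F_{Z\gamma}=\frac{4\pi}{\beta_0\alpha_s(Q)}\sum_{l\text{ even}}q_l(r)\,\frac{1-R^{1+d_l}}{1+d_l}.\tag{24}$$
Its expansion involves $M_k=\sum_lq_l(r)u_l^k$. Eq. (10) and the logarithmic moments below (11) give
$$M_0=-\ln r,\qquad M_k=k!\,\big[\mathrm{Li}_{k+1}(1-r)-\mathrm{Li}_{k+1}(1-1/r)\big]\quad(k=1,2).\tag{25}$$
Hence
$$F_{Z\gamma}=M_0L-a(M_1-3M_0)L^2+\frac{aA}{3}\big[2C_F(M_2-6M_1+9M_0)-\beta_0(M_1-3M_0)\big]L^3+\dots\tag{26}$$

With the mass and Yukawa coupling renormalized on shell, the relative two-loop correction is $-aL(3+M_1/M_0)$, which equals
$$-\frac{C_F\alpha_s}{\pi}L\Big[\frac34-\frac{\ln r}8+\frac{\ln(1-r)}2+\frac{\mathrm{Li}_2(r)-\zeta_2}{2\ln r}\Big].$$
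This agrees with Eq. (3.24) of Gehrmann, Guns and Kara [10]. The $L^3$ term in (26) is a prediction.

For the Dalitz decay with $Q_1\sim m$, the amplitude is $F_0+\Delta$, and the leading logarithms of $\Delta$ are
$$\Delta=-\sum_{l\text{ even}}w_l\,R^{d_l}\,\big\langle\ln(1+z\bar zQ_1^2/m^2)\big\rangle_l .\tag{27}$$

### 5.2 Hierarchical virtualities

Consider regime I away from the transition lines $L=L_i$ and $L=L_1+L_2$. There (14) becomes an integral over a polygon, with one differential operator for each edge:
$$F=c(0)+D_S(\partial_L)\prod_{i=1,2}D_J(\partial_{L_i})D_C(\partial_{t_i})\int_{t_1}^{L_1}\!du\int_{t_2}^{L_2}\!dv\;\theta(L-u-v)\,W(u,v)\,\Big|_{t_i=0},\tag{28}$$
$$\begin{aligned}D_S&=1+a\delta_S\partial-\tfrac43\zeta_3\partial^3,\\ D_J&=1+a\delta_J\partial+\zeta_2\partial^2-\tfrac23\zeta_3\partial^3,\\ D_C&=1-a\delta_C\partial-\zeta_2\partial^2-\tfrac53\zeta_3\partial^3 .\end{aligned}$$
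The first two operators follow from $\Sigma_0=G^2\theta$ and $K_0=G\,(\pi\partial/\sin\pi\partial)\,\theta$.

The third accounts for the discreteness of low spins. For $\lambda=-\ln r\to\infty$, (25) gives $M_0=\lambda$, $M_1=\frac12\lambda^2+2\zeta_2$ and $M_2=\frac13\lambda^3+2\zeta_2\lambda+2\zeta_3$. Removing the contribution of $D_J$ leaves $0$, $\zeta_2$ and $\frac{10}3\zeta_3$, which fixes $D_C$.

Where the mass edge meets a low-spin edge, the approximation (12) errs at $\mathcal O(\eta^2)$. This produces a derivative of $W$ along the low-spin edge at a single point. It is $\mathcal O(\alpha_s)$ and can be dropped.

Eq. (28) reduces the four towers at any loop order to integrals of polynomials. For example, when $Q_1Q_2\gg mQ$ the domain is a rectangle, and we call the amplitude $F_\Box$. With $p=L_1L_2$ and $\Lambda_k=L_1^k+L_2^k$, its first two towers are
$$F_\Box=p\sum_{k=0}^\infty\frac{(-2ap)^k}{k!}\Big\{\frac1{(k+1)^2}+a\Lambda_1\Big[\frac6{(k+1)(k+2)}-\frac{\beta_0Ap}{(k+2)(k+3)}\Big]\Big\}.\tag{29}$$

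When $Q_1Q_2\ll mQ$, the term $\Omega$ is power suppressed and $F=F_0+\Delta(Q_1^2)+\Delta(Q_2^2)$. Each $\Delta$ vanishes for $Q_i\ll m$. For $Q_i\gg m$ it removes a corner of the on-shell triangle, and we write $\lambda=L_i$ and $\ell=\ln(Q_i^2/m^2)$.

We expand each function as $F=F^{(0)}+aF^{(1)}+aAF^{(2)}+\dots$ At one loop,
$$F_0^{(0)}=\tfrac12L^2-2,\qquad\Delta^{(0)}=-\tfrac12\ell^2,\qquad F_\Box^{(0)}=p+2\zeta_2-2 .$$
At two loops, up to constants,
$$\begin{aligned}F_0^{(1)}&=-\tfrac1{12}L^4+2L^3+(4-4\zeta_2)L^2+(4\zeta_2+16\zeta_3)L,\\ \Delta^{(1)}&=\tfrac1{12}\ell^4-2\ell^3-(4-2\zeta_2)\ell^2-(\zeta_2+18\zeta_3)\ell+\lambda\big(\tfrac13\ell^3-3\ell^2+4\zeta_2\ell-8\zeta_3\big),\\ F_\Box^{(1)}&=-\tfrac12p^2+3p\Lambda_1+8p-2\zeta_2\Lambda_1^2+(15\zeta_2-6\zeta_3)\Lambda_1 .\end{aligned}\tag{30}$$

At three loops, the terms with at least three logarithms are
$$\begin{aligned}F^{(2)}={}&2C_FX_1-(12C_F+\beta_0)X_2-2\Big(\kappa C_F+\frac{\Gamma_1}{\Gamma_0}\Big)X_3+3(6C_F+\beta_0)X_4\\&+\big[(51-30\zeta_2+20\zeta_3)C_F+(8-12\zeta_3)C_A+(14-2\zeta_2)\beta_0\big]X_5 .\end{aligned}\tag{31}$$
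The $X_j$ result from applying (28) to the monomials $u^2v^2$, $uvs$, $uv$, $s^2$ and $s$ in $W$. We have included in $X_1$ the $\mathcal O(a)$ edge terms acting on $-2auv$. For $F_0$,
$$X_1=\tfrac{L^6}{180}-\tfrac23\zeta_2L^3,\quad X_2=\tfrac{L^5}{30}+\tfrac23\zeta_2L^3,\quad X_3=\tfrac{L^4}{24},\quad X_4=\tfrac{L^4}4,\quad X_5=\tfrac{L^3}3 .\tag{32}$$
For $-\Delta$,
$$\begin{aligned}X_1&=\tfrac{\ell^6}{180}+\tfrac{\lambda\ell^5}{30}+\tfrac{\lambda^2\ell^4}{12}+\zeta_2\lambda\ell^2(\lambda-\tfrac23\ell)+2\zeta_3\lambda^2\ell-(\tfrac12\zeta_2+7\zeta_3)\lambda\ell^2-\tfrac23(\zeta_2+\zeta_3)\ell^3,\\ X_2&=\tfrac{\ell^5}{30}+\tfrac{\lambda\ell^4}6+\tfrac{\lambda^2\ell^3}6+\zeta_2\lambda\ell(2\lambda+\ell),\qquad X_3=\tfrac{\ell^4}{24}+\tfrac{\lambda\ell^3}6,\\ X_4&=\tfrac{\ell^4}4+\tfrac{2\lambda\ell^3}3+\tfrac{\lambda^2\ell^2}2,\qquad X_5=\tfrac{\ell^3}3+\tfrac{\lambda\ell^2}2 .\end{aligned}\tag{33}$$
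For $F_\Box$,
$$\begin{aligned}X_1&=\tfrac{p^3}9+\tfrac23\zeta_2p\Lambda_2+\tfrac23\zeta_3\Lambda_3-(\tfrac32\zeta_2-\zeta_3)p\Lambda_1,\\ X_2&=\tfrac16p^2\Lambda_1+\zeta_2(\tfrac23\Lambda_3+p\Lambda_1),\quad X_3=\tfrac{p^2}4,\quad X_4=\tfrac13p\Lambda_2+\tfrac{p^2}2,\quad X_5=\tfrac12p\Lambda_1 .\end{aligned}\tag{34}$$

Eqs. (33) and (34) are predictions, while (32) provides a check. To convert to the on-shell scheme we multiply $F_0$ by [3]
$$\frac{\bar m^2(Q)}{m^2}=1-a(6L+8)+aA\big[(18C_F-3\beta_0)L^2+(45C_F-\tfrac{185}3C_A+\tfrac{52}3T_Fn_f)L+\dots\big].$$
All two-loop logarithms of [5] are reproduced. The three-loop coefficient becomes
$$\begin{aligned}&\tfrac{C_F}{90}L^6+\big(\tfrac{C_F}{10}-\tfrac{\beta_0}{30}\big)L^5+\Big[\big(\tfrac32+\tfrac{\pi^2}{18}\big)C_F+\big(\tfrac{\pi^2}{36}-\tfrac{91}{27}\big)C_A+\tfrac{32}{27}T_Fn_f\Big]L^4\\&+\Big[\big(\tfrac{7\pi^2}9+\tfrac{20}3\zeta_3-\tfrac12\big)C_F-\big(\tfrac{199}{18}+\tfrac{22\pi^2}{27}+4\zeta_3\big)C_A+\big(\tfrac{22}9+\tfrac{8\pi^2}{27}\big)T_Fn_f\Big]L^3 .\end{aligned}$$
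This is the result of [3,5], which agrees with the numerical QCD calculation [17]. None of the constants in (15) or (16) was fitted to it.

## 6 Conclusion

We have extended the NLP factorization of the light-quark Higgs amplitude from real photons to virtual vector bosons. The virtualities enter through convergent convolutions that are separately scale invariant. Large Gegenbauer moments coincide with the dual transform of the jet and soft functions, so one weight $W$ describes both the collinear and the soft-quark contributions.

The resulting formula gives four towers of logarithms for all small virtualities and the leading logarithms of $h\to Z\gamma$. It agrees with independent fixed-order results in both limits. We have not treated longitudinal polarizations, external gluons or the subleading single logarithms in regime II. The last of these requires the one-loop correction to $H_r$ and two-loop Gegenbauer evolution in (6).
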